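\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]

\newcommand{\tM}{\tilde{M}}
\newcommand{\Ex}{\mathcal{R}_0}
\newcommand{\Per}{\mathrm{Per}}

\title{Density of expansivity from density of closed orbits for compact higher genus surfaces without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(M,g)$ be a closed surface of genus at least two with no conjugate points. By a short argument on the circle at infinity, we prove that the vectors whose geodesics lie in no strip have the same closure as the periodic vectors. Closed orbits are dense by a theorem of Climenhaga, Knieper and War, so this gives the theorem of Mamani and Ruggiero that expansive points are dense. Density of closed orbits is quoted and not reproved. We point out that the earlier proof needs it as well.
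\end{abstract}

\section{Introduction}

Morse \cite{morse} showed that, in the universal covering of a closed higher genus surface without conjugate points, each geodesic stays uniformly close to a hyperbolic one. Several geodesics may follow the same hyperbolic geodesic, and then they fill a strip. A unit vector is called expansive when its geodesic lies in no such strip. We write $\Ex\subset T_1M$ for the set of expansive points and $\Per\subset T_1M$ for the set of periodic points of the geodesic flow.

In nonpositive curvature, the work of Coud\`ene and Schapira \cite{CS} shows that strips are periodic, so there are only countably many. Gelfert and Ruggiero proved that $\Ex$ is open and dense if there are no focal points \cite{GR1} or if the Green bundles are continuous \cite{GR2}. With no additional hypothesis, Mamani \cite{mam} proved that expansive points accumulate on the boundary of every strip, and Climenhaga, Knieper and War \cite{CKW} proved that $\Per$ is dense. This note concerns the following statement, which is the main theorem of Mamani and Ruggiero \cite{MR}.

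\begin{teo}\label{main}
If $(M,g)$ is a compact connected $C^\infty$ surface of genus greater than one without conjugate points, then $\Ex$ is dense in $T_1M$.
\end{teo}

We obtain it from the density of $\Per$ and the next result, whose proof uses only classical facts about the circle at infinity.

\begin{teo}\label{closure}
Under the same hypotheses, $\Ex$ and $\Per$ have the same closure in $T_1M$.
\end{teo}

The outline is the one in \cite{MR}: assume that an open set contains no expansive point, take a periodic orbit through it, and reach a contradiction. There the contradiction comes from foliated cross sections, a weak local product structure and two contraction statements for return maps \cite[Sections 3--6]{MR}. We replace all of these by one identity. Let $T$ be the covering isometry that translates the lifted closed geodesic, and let $p$ be a point of that geodesic. Let $f$ be the involution of the circle at infinity that exchanges the two ends of each geodesic through $p$. If there are no expansive points nearby, then $f\circ T=T\circ f$ near the attracting fixed point of $T$. This is impossible, because $f$ sends the attracting fixed point to the repelling one.

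\medskip
\noindent\textbf{What is not proved here.} We fall short of a proof of Theorem \ref{main} from classical facts alone. Density of $\Per$ is a substantial input, and by Theorem \ref{closure} it is equivalent to Theorem \ref{main}. In \cite{CKW} it is derived from the full support of the measure of maximal entropy. That measure is carried by $\Ex$, so its full support also implies Theorem \ref{main} directly. The argument of \cite{MR} is presented as needing only a weaker closing property, but one of its steps requires density of $\Per$, as we explain in Section \ref{versus}. What we simplify is the passage from periodic points to expansive points, which is the part that \cite{MR} carries out.
\medskip

Section \ref{prel} states the results that we quote. Section \ref{past} contains a counting lemma, and Section \ref{dens} proves Theorem \ref{main}. Section \ref{versus} is not needed for that theorem. It completes the proof of Theorem \ref{closure} and gives two conditions under which the density theorem of \cite{CKW} can be avoided.

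\section{Preliminaries}\label{prel}

\subsection{The circle at infinity}

Throughout, $(M,g)$ is as in Theorem \ref{main}. A hyperbolic metric on $M$ identifies the universal covering $\tM$ with the open unit disc. The covering group $\Gamma$ then acts by homeomorphisms on the closed disc $\tM\cup S^1$. Unless called hyperbolic, geodesics are those of the lift of $g$, with unit speed. They are minimizing, hence embedded. We denote by $\gamma_\theta$ the geodesic with initial vector $\theta\in T_1\tM$.

\begin{teo}[\cite{morse,green,eber}]\label{classical}
The following statements hold.
\begin{enumerate}
\item There is $R>0$ such that each geodesic of $\tM$ is within Hausdorff distance $R$ of a hyperbolic geodesic. In particular, the limits $\theta^\pm=\lim_{t\to\pm\infty}\gamma_\theta(t)$ exist in $S^1$ and are distinct.
\item The map $\theta\mapsto(\gamma_\theta(0),\theta^+)$ is a homeomorphism from $T_1\tM$ onto $\tM\times S^1$.
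\end{enumerate}
\end{teo}

Item 1 is Morse's theorem. Item 2 is Eberlein's description of the ideal boundary, which rests on Green's theorem that rays from a common point diverge. An account of both is given in \cite[Section 2.1]{CKW}. We use item 2 to identify $T_1\tM$ with $\tM\times S^1$. It implies that two geodesics with the same forward endpoint are either disjoint or equal up to a time shift.

\subsection{Expansive points}

A vector $\theta\in T_1\tM$ is \emph{expansive} if $\gamma_\theta$ is, up to a time shift, the only geodesic from $\theta^-$ to $\theta^+$. Equivalently, the stable and unstable horocycles of $\theta$ in the universal covering meet in a single point \cite[Section 2.1]{CKW}. In the language of \cite{MR}, the bi-asymptotic class of $\theta$ is trivial. The property is invariant under $\Gamma$ and under the geodesic flow, and $\Ex$ is the projection to $T_1M$ of the set of expansive vectors.

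\subsection{Periodic points}

Since $\Gamma$ is a torsion-free cocompact discrete group of hyperbolic isometries, each $T\in\Gamma\setminus\{\mathrm{id}\}$ has two fixed points $T^-\neq T^+$ in $S^1$, and
\begin{equation}\label{ns}
\lim_{n\to\infty}T^{\pm n}x=T^{\pm}\qquad\text{for every }x\in(\tM\cup S^1)\setminus\{T^{\mp}\}.
\end{equation}
A vector $\theta\in T_1\tM$ projects to $\Per$ exactly when there are $T\in\Gamma$ and $\ell>0$ with
\begin{equation}\label{axis}
T\gamma_\theta(t)=\gamma_\theta(t+\ell)\qquad\text{for every }t\in\mathbb{R}.
\end{equation}
In that case \eqref{ns} gives $\theta^\pm=T^\pm$. The only recent result that we use is the following.

\begin{teo}[Theorem 1.1 of \cite{CKW}]\label{ckw}
For a smooth closed surface of genus at least two without conjugate points, the closed orbits of the geodesic flow are dense in the unit tangent bundle.
\end{teo}

\section{Backward endpoints on open sets without expansive points}\label{past}

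For $q\in\tM$ and $\xi\in S^1$, let $\alpha(q,\xi)$ be the backward endpoint of the geodesic through $q$ with forward endpoint $\xi$. The map $\alpha$ is continuous by Theorem \ref{classical}(2). Directly from the definition:
\begin{enumerate}
\item[(a)] $\alpha(\cdot,\xi)$ is constant along each geodesic with forward endpoint $\xi$;
\item[(b)] $\alpha(Tq,T\xi)=T\alpha(q,\xi)$ for every $T\in\Gamma$;
\item[(c)] $\alpha(q,\cdot)$ is an involution of $S^1$, and so it is injective.
\end{enumerate}

The next lemma is a version at infinity of Mamani's observation that an arc of horocycle without expansive points lies in a single class \cite[Section 4]{mam}. Counting disjoint strips, as in its proof, is a standard device. See \cite{sch} for related uniqueness results on minimal geodesics.

\begin{lem}\label{constant}
Let $B\subset\tM$ be connected and let $\xi\in S^1$. If no vector of $B\times\{\xi\}$ is expansive, then $\alpha(\cdot,\xi)$ is constant on $B$.
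\end{lem}

\begin{proof}
Fix a countable dense set $D\subset\tM$. Let $q\in B$ and $\eta=\alpha(q,\xi)$. Since $(q,\xi)$ is not expansive, there are two disjoint geodesics from $\eta$ to $\xi$. Together with $\eta$ and $\xi$ they form a Jordan curve. Its interior is a non-empty open set $W\subset\tM$ with $\overline{W}\cap S^1=\{\eta,\xi\}$.

Choose $x\in D\cap W$. The geodesic through $x$ with forward endpoint $\xi$ is disjoint from the two geodesics that bound $W$, so it stays in $W$. Its backward endpoint lies in $\{\eta,\xi\}$ and differs from $\xi$. Hence $\alpha(x,\xi)=\eta$.

This shows that the connected set $\alpha(B,\xi)\subset S^1$ is contained in the countable set $\alpha(D,\xi)$. Therefore it has at most one point.
\end{proof}

\section{Density of expansive points}\label{dens}

\begin{pro}\label{key}
Every periodic point is a limit of expansive points.
\end{pro}

\begin{proof}
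Let $\theta=(p,T^+)$ be a lift of a periodic point, with $T$ and $\ell$ as in \eqref{axis}. Suppose that some neighborhood $B\times J$ of $\theta$ contains no expansive vector, where $B$ is an open ball about $p$ and $J$ is an open arc about $T^+$. Put $f=\alpha(p,\cdot)$, so that $f(T^+)=T^-$. By Lemma \ref{constant},
\begin{equation}\label{indep}
\alpha(q,\xi)=f(\xi)\qquad\text{for every }(q,\xi)\in B\times J.
\end{equation}

For $\xi\in S^1$, follow the geodesic from $p$ towards $T\xi$ for time $\ell$, and write the point reached as $Tq(\xi)$. The map $\xi\mapsto q(\xi)$ is continuous, and $q(T^+)=p$ by \eqref{axis}. So $J'=\{\xi\in J:q(\xi)\in B\}$ is a neighborhood of $T^+$. For $\xi\in J'$ we apply (a), (b) and \eqref{indep}, in this order, to get
\begin{equation}\label{commute}
f(T\xi)=\alpha(Tq(\xi),T\xi)=T\alpha(q(\xi),\xi)=Tf(\xi).
\end{equation}

Choose $\xi\in S^1\setminus\{T^-,T^+\}$ with $T^n\xi\in J'$ for all $n\geq0$. By \eqref{ns}, a high iterate of any non-fixed point will do. Iterating \eqref{commute} gives
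\[ f(T^n\xi)=T^nf(\xi)\qquad\text{for every }n\geq0. \]
The left side tends to $f(T^+)=T^-$. By (c) we have $f(\xi)\neq f(T^+)=T^-$, so the right side tends to $T^+$. This contradicts $T^-\neq T^+$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Proposition \ref{key}, the closure of $\Ex$ contains $\Per$. By Theorem \ref{ckw}, it is therefore all of $T_1M$.
\end{proof}

\section{Expansive points versus periodic points}\label{versus}

The proofs in this section do not use Theorem \ref{ckw}. We need two more classical properties of cocompact groups of hyperbolic isometries: the pairs $(T^-,T^+)$ are dense in $S^1\times S^1$, and every $\Gamma$-orbit in $S^1$ is dense. The remaining half of Theorem \ref{closure} is the usual closing argument for visibility manifolds, in the manner of Eberlein \cite{eber}. Compare \cite[Theorem 2.4(4)]{MR}.

\begin{proof}[\bf Proof of Theorem \ref{closure}]
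In view of Proposition \ref{key}, it suffices to show that $\Ex\subset\overline{\Per}$. Let $\theta\in T_1\tM$ be expansive, and choose $T_n\in\Gamma\setminus\{\mathrm{id}\}$ with $T_n^\pm\to\theta^\pm$. A shortest closed curve in the free homotopy class of $T_n$ lifts to a geodesic $\gamma_n$ translated by $T_n$, which runs from $T_n^-$ to $T_n^+$.

The hyperbolic geodesics with these endpoints converge to the one from $\theta^-$ to $\theta^+$. By Theorem \ref{classical}(1), all the $\gamma_n$ therefore meet a fixed compact set. After shifting parameters and passing to a subsequence, $\dot\gamma_n(0)$ converges to a vector $\omega$, and $\omega^\pm=\theta^\pm$ by continuity of the endpoints. Since $\theta$ is expansive, it lies on the orbit of $\omega$. The projection of $\omega$ belongs to the invariant set $\overline{\Per}$, and hence so does the projection of $\theta$.
\end{proof}

\begin{cor}\label{criteria}
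Each of the following conditions implies, without Theorem \ref{ckw}, that both $\Ex$ and $\Per$ are dense in $T_1M$.
\begin{enumerate}
\item The set $\Per\cup\Ex$ is dense in some non-empty open set.
\item Some $\xi\in S^1$ is not the forward endpoint of any non-expansive vector. This holds, for instance, if there are only countably many strips.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{closure} it is enough to treat $\Ex$. In case 1, the same theorem shows that the closed invariant set $\overline{\Ex}$ has an interior point. The geodesic flow has a dense orbit \cite{eber}, so $\overline{\Ex}=T_1M$. In case 2, the set $\tM\times\Gamma\xi$ is dense in $T_1\tM$ and consists of expansive vectors.
\end{proof}

We end by locating the use of density of $\Per$ in the September 2024 version of \cite{MR}. The proof of Proposition 6.1 there begins by choosing a periodic point in a given open set of non-expansive points around a vector $\theta$. The justification offered is \cite[Theorem 2.4(4)]{MR}, which provides a periodic point close to \emph{some} point of the bi-asymptotic class of $\theta$. The open set need not contain that whole class, so this does not place the periodic point in the open set. Theorem \ref{ckw} does, and it is the same input that we have used.

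\bigskip
\noindent\textbf{Question:} Can condition 1 of Corollary \ref{criteria} be verified for every surface as in Theorem \ref{main} without using the measure of maximal entropy?

\end{document}
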